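# Gravitational memory effects in general scalar-tensor theories and the interactions they determine

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bondi-Sachs analysis of Brans-Dicke theory is extended, to all orders in $1/r$, to local covariant scalar-tensor theories with any number of derivatives. The scalar potential must vanish through cubic order at the vacuum, but no coupling is assumed small. The free data, the Bondi-Metzner-Sachs symmetry and the balance laws for mass and angular momentum are those of Brans-Dicke theory. The interactions appear in the tower of higher memory effects. For each interaction that cannot be removed by a field redefinition, we find the first level of the tower that it changes at its leading order in the wave amplitudes. The new flux is the value at null infinity of a conformal primary of the free theory. It follows that two theories have the same null memory at all levels if and only if they are related by a local field redefinition.

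## 1 Introduction

A burst of gravitational waves leaves freely falling test masses permanently displaced [1]. This memory effect is governed by the evolution of the Bondi mass aspect at future null infinity $\mathscr I^+$, which is the balance law of the Bondi-Metzner-Sachs (BMS) supertranslations [2]. The angular momentum aspect governs the spin and center-of-mass memories in the same way [3]. The remaining coefficients of the $1/r$ expansion obey a tower of further balance laws, and the law at level $s$ constrains the $s$-th moment of the news in retarded time [4]. The part of each effect produced by the flux of radiation is called the null memory.

Hou and Zhu [5] and Tahura et al. [6] obtained the asymptotic solutions, symmetries and leading memories of Brans-Dicke theory (BD). Seraj related its breathing memory to dual symmetries [7]. In ref. [5], BD was taken to represent all scalar-tensor theories, on the expectation that further interactions leave the asymptotic symmetry and the vacua unchanged.

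In this work, we treat arbitrary interactions and find out how much of the Lagrangian the memory effects know. Field redefinitions bring the theory to BD plus independent interactions, each with $n$ fields and $d$ derivatives. There are three results.

1. The asymptotic solutions exist to all orders, with the free data of BD and its laws for mass and angular momentum. The laws up to level $s$ involve only the finitely many couplings with $n+d/2\le s+3$.
2. Removing one field from an interaction leaves a sum of conformal primaries of the free theory. If the lowest one has dimension $\Delta_J$, the null memory of $n-1$ waves first changes at level $\Delta_J-2$, by an explicit flux.
3. The null memories up to level $s$ determine all couplings with $n+d\le s+3$. The whole tower therefore determines the theory up to field redefinitions.

Particular families of theories have been studied before. Heisenberg, Yunes and Zosso showed by Isaacson averaging that the null displacement memory depends only on the quadratic action [8]. Maibach and Zosso derived the balance law of luminal Horndeski gravity and conjectured it for the full Horndeski theory [9]. Maibach established the leading Bondi expansion for second-order scalar-vector-tensor theories [10]. Chern-Simons gravity was treated in ref. [11].

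The closest work is that of Muñoz-Palma, Restuccia and Tello-Ortiz [12]. They solved scalar-Gauss-Bonnet gravity to all orders and located its coupling in the tower. Their formula is a special case of our second result. On the amplitude side, the corrections to the sub-subleading soft graviton theorem [13] and the deformations of the $w_{1+\infty}$ algebra by three-point couplings [14] are known. To our knowledge, neither the general formula nor the determination of the Lagrangian has been given before.

Several tools are borrowed. The description of operators by spinor polynomials and primaries is that of ref. [15]. The conformal map used to evaluate an operator at infinity follows ref. [16]. The frame of section 2.1 is modeled on the Penrose limit and on the vector fields of Hintz and Vasy [17]. The final values of higher expansion coefficients also play a central role in the work of Luk and Oh on late-time tails [18].

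This work is organized as follows. Section 2 reduces the Lagrangian to a normal form and solves the field equations. Section 3 treats the asymptotic symmetry and the leading memories. Section 4 derives the second and third results, using two properties of primaries proved in appendix A. Section 5 concludes. Throughout, solutions are formal series in $1/r$ without logarithms, and there is no matter near $\mathscr I^+$.

## 2 Asymptotically flat spacetimes in general scalar-tensor theories

Let the Lagrangian be a scalar built from a metric $\hat g_{ab}$, its volume form, and covariant derivatives of the Riemann tensor and of a scalar $\varphi$. It is assumed smooth at flat space with $\varphi=\varphi_0$. Only its Taylor series there matters, and the series may be infinite.

A monomial has $n$ *legs* if it has $n$ factors of the form $\nabla^k(\varphi-\varphi_0)$ or $\nabla^k{\rm Riem}$. If it has $d$ derivatives, with each Riemann tensor counted as two, its *weight* is
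$$w=n+d/2 .\tag{2.1}$$
The same definition applies to tensor monomials. Only finitely many monomials have a given weight.

Up to divergences, the terms of weight at most three are
$$[F_0+F_1(\varphi-\varphi_0)]\hat R-\tfrac12Z(\hat\nabla\varphi)^2-\mathcal V(\varphi),$$
where $\mathcal V$ is a cubic polynomial. We assume only that
$$\mathcal V=0,\qquad F_0>0,\qquad \kappa^2\equiv Z/F_0+3F_1^2/F_0^2>0 .\tag{2.2}$$
The first condition is needed for flat space to be a solution and for the scalar to have a radiative $1/r$ expansion [10]. The class includes Horndeski and degenerate higher-order theories with smooth coefficient functions, as well as Gauss-Bonnet, Chern-Simons and higher-curvature couplings.

Set $g_{ab}=[1+F_1(\varphi-\varphi_0)/F_0]\hat g_{ab}$ and $\chi=\kappa(\varphi-\varphi_0)$. This substitution never lowers the weight. After division by $F_0$, the Lagrangian becomes
$$L=R-\tfrac12(\nabla\chi)^2+(\text{terms of weight}\ge4).\tag{2.3}$$

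### 2.1 Boundary conditions

We use the coordinates of ref. [5], which are ordinary Bondi-Sachs coordinates for $g_{ab}$:
$$ds^2=e^{2\beta}\frac Vr du^2-2e^{2\beta}du\,dr+h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\qquad \det h=r^4\det\gamma .\tag{2.4}$$
Here $\gamma_{AB}$ is the unit round metric, with derivative $D_A$. Let $H_{AB}$ be the $\gamma$-traceless part of $h_{AB}/r^2$. The boundary conditions are
$$\chi=\sum_{j\ge1}\frac{\chi_j}{r^j},\quad H_{AB}=\sum_{j\ge1}\frac{H^{(j)}_{AB}}{r^j},\quad \beta=\sum_{j\ge2}\frac{\beta_j}{r^j},\quad U^A=\sum_{j\ge2}\frac{U_j^A}{r^j},\quad V=-r+\sum_{j\ge0}\frac{V_j}{r^j}.\tag{2.5}$$
The *radiative data* are $c_{AB}=H^{(1)}_{AB}$ and $\chi_1$.

A derivative along $u$ does not improve the decay in $r$, so terms with many derivatives seem hard to control. This difficulty disappears in the frame
$$e_0=r^{-1/2}\partial_u,\qquad e_1=r^{1/2}\partial_r,\qquad e_A=r^{-1}\partial_A .\tag{2.6}$$
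Say that a tensor has *order* $\ge\nu$ if its components in this frame are $O(r^{-\nu})$. The terms containing $\chi_j$, $H^{(j)}$ and $\beta_j$ have order $j$. Those containing $U_j$ have order $j-\frac12$, and those containing $V_j$ have order $j+2$.

The flat metric $\eta$ has components $\eta_{00}=-1/r$, $\eta_{01}=-1$ and $\eta_{AB}=\gamma_{AB}$, so it and its inverse have order zero. Each vector (2.6) raises the order of a function by at least $\frac12$. The only nonzero commutators are $[e_0,e_1]=\frac12r^{-1/2}e_0$ and $[e_1,e_A]=-r^{-1/2}e_A$. By the Koszul formula, a covariant derivative of any tensor also raises its order by at least $\frac12$.

Since $g-\eta$ and $\chi$ have order $\ge1$, the Riemann tensor has order $\ge2$. A change of the metric at order $\nu$ changes the connection at order $\ge\nu+\frac12$ and the curvature at order $\ge\nu+1$. The Leibniz rule then gives three facts.

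**(a)** A monomial of weight $w$ has order $\ge w$.

**(b)** If the fields are changed at order $\ge\nu\ge1$, that monomial changes at order $\ge w+\nu-1$.

**(c)** The changes of $R_{ab}$ and $\Box\chi$ are given by the linearized flat-space operators, up to terms of order $\ge\nu+2$.

We also need to restore the gauge after a change of the fields.

**(d)** If terms of order $\ge2$ are added to the fields, a unique formal diffeomorphism, generated at order $\ge\frac32$, restores (2.4) and (2.5). It requires no integration over $u$ or $x^A$, and it leaves the radiative data fixed.

Indeed, a vector $\xi^a$ of order $\nu-\frac12$ changes the gauge conditions at order $\nu$ by
$$\delta g_{rr}=-2\partial_r\xi^u,\qquad \delta g_{rA}=r^2\gamma_{AB}\partial_r\xi^B,\qquad \delta\ln\det h=4\xi^r/r .$$
For $\nu\ge2$, these equations are solved algebraically and uniquely with $\xi^u\propto r^{-\nu}$, $\xi^A\propto r^{-\nu-1/2}$ and $\xi^r\propto r^{1-\nu}$. Induction on $\nu$ proves (d).

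### 2.2 Field redefinitions

A *field redefinition* will mean $g_{ab}\to g_{ab}+K_{ab}$ and $\chi\to\chi+K$, where $K_{ab}$ and $K$ are covariant series of weight $\ge2$. Such maps are invertible order by order. By (a) and (d), they identify the asymptotic solutions of the two theories and preserve the radiative data.

We simplify (2.3) by induction on the weight $w\ge4$. Commuting two derivatives raises the weight by one, so modulo higher weight each term can be replaced by its linearization. Terms containing $R_{ab}$ or $\Box\chi$ can be integrated by parts into $Q^{ab}G_{ab}+Q\Box\chi$, where the $Q$'s have weight $w-2$. They are removed by $K_{ab}=Q_{ab}$ and $K=-Q$. All other effects of this redefinition have weight at least $\min(w+1,2w-3)=w+1$.

What remains is a polynomial in the derivatives of free fields. The independent ones are the totally symmetric spinors $\partial^\ell\chi$, $\partial^\ell\Psi$ and $\partial^\ell\bar\Psi$, where $\Psi$ is the spinor of the linearized Weyl tensor $C_{abcd}$. On a plane wave with momentum $\lambda\tilde\lambda$, they become
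$$\lambda^\ell\tilde\lambda^\ell,\qquad\lambda^{\ell+4}\tilde\lambda^\ell,\qquad\lambda^\ell\tilde\lambda^{\ell+4}.\tag{2.7}$$
An expression with $n$ legs is thus a polynomial in $n$ pairs of spinors. A total derivative multiplies it by $P=\sum_i\lambda_i\tilde\lambda_i$ [15].

Let $\mathcal H_{n,d}$ be the finite-dimensional space of real Lorentz-invariant expressions with $n$ legs and $d$ derivatives, modulo divergences. Choose a basis of each space and a covariant representative $O_I$ of each basis element.

For $n\le3$, every product of brackets $\langle ij\rangle[kl]$ is a linear combination of the $\langle i|P|j]$, and is therefore a divergence. Only undifferentiated products survive. Those of weight $\ge4$ are the real and imaginary parts of $\Psi^2$, $\chi\Psi^2$ and $\Psi^3$. The first pair can be completed to the Gauss-Bonnet and Pontryagin densities, which we drop. The others are taken as basis elements.

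The theory is now in the *normal form*
$$L=R-\tfrac12(\nabla\chi)^2+\sum_Ia_IO_I,\qquad n_I\ge3 .\tag{2.8}$$
The only interaction of weight four is $\chi^4$, and BD corresponds to $a_I=0$. Write the field equations as
$$R_{ab}=\tfrac12\nabla_a\chi\nabla_b\chi+\mathcal S_{ab},\qquad \Box\chi=\mathcal S .\tag{2.9}$$
Varying $O_I$ gives terms with at least $n_I-1$ legs and weight at least $w_I-1$. The interaction $\chi^4$ contributes only a multiple of $\chi^4g_{ab}$ to $\mathcal S_{ab}$. Hence $\mathcal S$ has weight $\ge3$ and $\mathcal S_{ab}$ has weight $\ge4$.

### 2.3 Asymptotic solutions

By (b) and (c), a coefficient of order $\nu$ first enters (2.9) at order $\nu+1$, and it does so only through the linearized operators. In the main equations of the Bondi hierarchy [19], these terms are
$$\begin{gathered}
R_{rr}\ni-4j\beta_j\,r^{-j-2},\qquad R_{rA}\ni\tfrac12j(j-3)U_{jA}\,r^{-j},\qquad h^{AB}R_{AB}\ni-2jV_j\,r^{-j-3},\\
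R_{AB}^{\rm TF}\ni-(j-1)\dot H^{(j)}_{AB}\,r^{1-j},\qquad \Box\chi\ni2(j-1)\dot\chi_j\,r^{-j-1}.
\end{gathered}\tag{2.10}$$
A dot denotes $\partial_u$, and TF denotes the traceless part.

Since $\mathcal S_{ab}$ has order $\ge4$, the metric equations through order $\frac72$ are exactly those of BD. They involve only $\chi_1$ and metric coefficients of order $\le\frac52$, and they were solved in section 2.2 of ref. [5]. They fix $\beta_2$ and $U_2^A$. They also require $D^BH^{(2)}_{AB}=0$, which gives $H^{(2)}_{AB}=0$ on the sphere.

These equations leave two integration functions, defined by $V_0=2m$ and $U_3^A=-\frac23N^A+\frac13c^{AB}D_Cc_B^C$. The $r^{-2}$ terms of the $uu$ and $uA$ equations have orders $3$ and $\frac72$, so they too are those of BD. With $N_{AB}=-\dot c_{AB}$, they read
$$\dot m=-\tfrac14D_AD_BN^{AB}-\tfrac18N_{AB}N^{AB}-\tfrac14\dot\chi_1^2,\tag{2.11}$$
$$\begin{aligned}
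\dot N_A={}&D_Am+\tfrac14\left(D_BD_AD_Cc^{BC}-D^2D_Cc^C_A\right)-\tfrac1{16}D_A(N^B_Cc^C_B)+\tfrac14N^B_CD_Ac^C_B\\
&+\tfrac14D_B(N_A^Cc^B_C-c_A^CN^B_C)+\tfrac18(\chi_1D_A\dot\chi_1-3\dot\chi_1D_A\chi_1).
\end{aligned}\tag{2.12}$$

For all remaining coefficients, the numerical factors in (2.10) are nonzero. Proceeding by order, we obtain $\beta_j$, $U_j$ and $V_j$ algebraically, and $H^{(j)}$ for $j\ge3$ and $\chi_j$ for $j\ge2$ by one integration over $u$. Time derivatives of earlier coefficients are eliminated with their own evolution equations.

It remains to check the $ur$, $uA$ and $uu$ equations. By diffeomorphism invariance, the metric equation is divergence-free whenever the scalar equation holds. The standard argument [19] then shows that the main equations imply the $ur$ equation. It also shows that the $uA$ equation, and then the $uu$ equation, can fail only at $r^{-2}$. Equations (2.11) and (2.12) exclude this.

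Call the coefficients obtained by integration over $u$ the *aspects*, and assign them to levels:

| Level | Aspects |
|---|---|
| $0$ | $m$ |
| $1$ | $N_A,\ \chi_2$ |
| $s\ge2$ | $H^{(s+1)}_{AB},\ \chi_{s+1}$ |

Apart from (2.11) and (2.12), the laws up to level $s$ use only equations of order $\le s+2$. The interaction $O_I$ enters at order $\ge w_I-1$. This proves the first result.

**Result 1.** *For arbitrary smooth radiative data and arbitrary smooth initial values of the aspects, the theory (2.8) has exactly one formal solution of the form (2.4) and (2.5). Its mass and angular momentum aspects obey (2.11) and (2.12). The laws up to level $s$ depend only on the couplings with $n_I+d_I/2\le s+3$.*

By section 2.2, this describes the solutions of every theory satisfying (2.2). No expansion in the couplings has been made.

## 3 Asymptotic symmetry and the leading memory effects

The gauge conditions and falloffs are those of BD. The vector fields preserving them are therefore the BMS generators of ref. [5]. At $\mathscr I^+$, they are $f\partial_u+Y^A\partial_A$, where $f=\alpha(x^A)+\frac u2D_AY^A$ and $Y^A$ is a conformal Killing vector of the sphere.

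The Lie derivative along a generator does not lower the order. The transformations of $c_{AB}$, $m$ and $N_A$ thus involve only metric coefficients of order $\le\frac52$ and their derivatives, which obey the BD equations. So they coincide with the BD transformations. The same is true of
$$\delta\chi_1=f\dot\chi_1+Y^AD_A\chi_1+\tfrac12(D_AY^A)\chi_1 .\tag{3.1}$$

Test masses follow $\hat g_{ab}=(1-b\chi)g_{ab}$, up to terms of weight $\ge2$, where $b=F_1/(\kappa F_0)$. Those terms change the curvature at order $\ge3$, so they do not affect the tidal field at $1/r$. The separation $S^A$ of two masses initially at relative rest changes, as in ref. [5], by
$$\Delta S_A=\frac1{2r}\left(\Delta c_{AB}-b\,\gamma_{AB}\Delta\chi_1\right)S^B+O(r^{-2}).\tag{3.2}$$
Integrating (2.11) gives
$$D_AD_B\Delta c^{AB}=4\Delta m+\int\left(\tfrac12N_{AB}N^{AB}+\dot\chi_1^2\right)du .\tag{3.3}$$
The spin and center-of-mass memories follow from (2.12) as in BD. All these relations are thus universal, with the BD parameter replaced according to $2\omega_{\rm BD}+3=b^{-2}$.

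We do not adopt the statement of ref. [5] that Lorentz transformations connect arbitrary scalar vacua. When $\dot\chi_1=0$, eq. (3.1) gives $\delta(\chi_1^2)=D_A(Y^A\chi_1^2)$. Vacua with different values of $\oint\chi_1^2$ therefore lie on different BMS orbits.

## 4 Higher memory effects and the interactions

### 4.1 Null memory

An interaction may change a balance law by a total $u$ derivative, which merely redefines the aspect. We need a description that ignores such terms.

Take the radiative data to be a sum of $k$ waves, the $i$-th of which is $\epsilon_ie^{-i\omega_iu}$ times an arbitrary complex amplitude on the sphere. Solve the laws in powers of the $\epsilon_i$, replacing each integration over $u$ by division by $-i$ times the frequency. The coefficient of $\epsilon_1\cdots\epsilon_k$ in an aspect is its *$k$-wave response*. It oscillates at the frequency $\omega=\sum_i\omega_i$. It is a local expression in the amplitudes, with coefficients rational in the frequencies, and it has poles only where a partial sum of frequencies vanishes.

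Keep all proper partial sums away from zero, and call an expression *regular* if it has no pole at $\omega=0$. The *null memory* of an aspect is the polar part of its responses at $\omega=0$.

This agrees with the usual meaning. If $\dot X=\mathcal F$, a pole arises when $\mathcal F$ does not vanish at zero total frequency. Wave packets then produce a permanent change $\int\mathcal F\,du$. For $X=m$, the residue is the flux in (3.3). At level $s$, such integrals are the null contributions to the $s$-th moment of the news [4].

The null memory is invariant under field redefinitions. By (d), a redefinition shifts each aspect by a polynomial in the data, the aspects and their derivatives. This polynomial has no linear part, for the following reason. On free fields, the only linear tensor of weight $\ge2$ that can occur in $K_{ab}$ is $\partial_a\partial_b\chi$, and none can occur in $K$. This term is pure gauge and is removed by (d). The shift of a $k$-wave response is therefore a sum of products of responses to fewer waves, and is regular.

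### 4.2 The source produced by an interaction

Add $aO$ to the Lagrangian (2.8), where $O$ represents a nonzero element of $\mathcal H_{n,d}$. The responses to fewer than $n-1$ waves are unchanged. For $k=n-1$, the change, denoted $\delta_O$, solves the linearized equations about flat space with vanishing radiative data. Its source is the variation of $O$, evaluated on $k$ free waves.

We decompose this source into primaries. On polynomials in $k$ pairs of spinors, use the positive inner product for which differentiation is adjoint to multiplication. The adjoint of $P_{AA'}$ is
$$\mathsf K^{AA'}=\sum_{i=1}^k\frac{\partial^2}{\partial\lambda_{iA}\,\partial\tilde\lambda_{iA'}} .\tag{4.1}$$
Every polynomial is thus an element of $\ker\mathsf K$ plus total derivatives of polynomials of lower degree. By iteration, it is a sum of derivatives of elements of $\ker\mathsf K$.

The operator $\mathsf K$ generates special conformal transformations, and its kernel consists of the conformal primaries of the free theory, in which $\chi$ has dimension $1$ and $\Psi$ has dimension $3$ [15]. A primary $J$ of spinor degree $N$ has dimension $\Delta_J=k+N/2$. If its Lorentz type is $(j_1,j_2)$, then $j_1+j_2\le N/2$. Its twist therefore satisfies
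$$\tau\equiv\Delta_J-j_1-j_2\ge k .\tag{4.2}$$

Vary one leg of $O$, expand the coefficients in primaries, and move all total derivatives onto the varied leg. Separating the parts that vanish when this leg is free, we obtain, up to a divergence,
$$\delta O=\sum_\ell(\partial_{a_1}\!\cdots\partial_{a_\ell}\delta\chi)\,J^{a_1\cdots a_\ell}+\sum_\ell(\partial_{a_1}\!\cdots\partial_{a_\ell}\delta C_{bcde})\,J^{a_1\cdots a_\ell bcde}+Q\,\Box\delta\chi+Q^{ab}\delta G_{ab}.\tag{4.3}$$
By Lorentz invariance, the primaries in the first, scalar, sum have type $(\frac\ell2,\frac\ell2)$. Those in the second, tensor, sum have type $(\frac\ell2+2,\frac\ell2)$ plus its conjugate. Their dimensions are
$$\Delta_J=n+d-\ell-1\quad\text{(scalar)},\qquad \Delta_J=n+d-\ell-3\quad\text{(tensor)}.\tag{4.4}$$

At least one $J$ is nonzero. Otherwise, setting the variation equal to the free field itself would show that $nO$ is a divergence, contrary to the choice of $O$.

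For $n\ge4$, eq. (4.2) gives $\tau\ge3$. For $n=3$, the interactions have no differentiated leg. Products of undifferentiated fields are primary, so only $\ell=0$ is needed. In every case, the rising factorial
$$(\tau-2)_\ell=(\tau-2)(\tau-1)\cdots(\tau+\ell-3),\qquad(\tau-2)_0=1,\tag{4.5}$$
is nonzero.

The $Q$ terms produce no memory. The response to them is $Q$ or $Q_{ab}$ itself, up to a constant factor and the change of gauge (d). These are local in the free waves, so they are regular. They have weight $w-2\ge2$, so they do not alter the radiative data. When the tensor terms are present, $w\ge5$, so $Q_{ab}$ also leaves $m$ and $N_A$ fixed.

Since $\delta C_{bcde}\Pi^{bcde}=-2\Pi^{bcde}\partial_c\partial_e\delta g_{bd}$ for any tensor $\Pi$ of Weyl type, the remaining equations are
$$\Box\,\delta_O\chi=-a\sum_\ell(-1)^\ell\partial_{a_1}\!\cdots\partial_{a_\ell}J^{a_1\cdots a_\ell},\qquad
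\delta_OG^{bd}=-2a\sum_\ell(-1)^\ell\partial_c\partial_e\partial_{a_1}\!\cdots\partial_{a_\ell}J^{a_1\cdots a_\ell bcde}.\tag{4.6}$$

### 4.3 The first corrected level

Let $l^a=(\partial_r)^a$. Appendix A shows that the Cartesian components of the primaries have the form
$$\begin{aligned}
J^{a_1\cdots a_\ell}&=r^{-\tau}\mathcal J\,l^{a_1}\!\cdots l^{a_\ell}+O(r^{-\tau-1}),\\
J^{a_1\cdots a_\ell bcde}&=r^{-\tau}\mathcal J^{AB}\,l^{a_1}\!\cdots l^{a_\ell}(l\wedge e_A)^{bc}(l\wedge e_B)^{de}+O(r^{-\tau-1}).
\end{aligned}\tag{4.7}$$
Here $(l\wedge e)^{bc}=l^be^c-e^bl^c$, and $\mathcal J^{AB}$ is symmetric and traceless. All coefficients of $J$ are regular. Appendix A also shows that, for $J\ne0$, the leading coefficient does not vanish identically at $\omega=0$.

The two equations (4.6) decouple. In either one, select the nonzero $J$ with the largest $\ell$, that is, with the smallest dimension. Put
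$$s=\Delta_J-2=\begin{cases}\tau+\ell-2&\text{(scalar)},\\ \tau+\ell&\text{(tensor)}.\end{cases}\tag{4.8}$$

First we show that only the leading term of this $J$ matters up to level $s$. Expand in $\omega$ at fixed $\omega_1,\dots,\omega_{k-1}$, and give a term $\omega^pr^{-j}$ of a Cartesian component the *index* $p+j$. Every flat derivative raises the index by one, so the linearized equations raise it by two. The recursion (2.10) divides only by nonzero numbers and by $\omega$. By induction on the order, a source of index $\ge i$ therefore has a response of index $\ge i-2$.

The remainder in (4.7), and all the other primaries, contribute to (4.6) with index $\ge\Delta_J+1$. Their response has index $\ge s+1$, so its coefficients of $r^{-j}$ are regular for $j\le s+1$. The aspects $m$ and $N_A$ do not change at all, by Result 1.

Now consider the leading term. The Cartesian components of $l^a$ and $e_A^a$ are constant along $l^a$, and $\partial_al^a=2/r$. Each divergence therefore acts by
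$$\partial_a(r^{-p}\,l^a\,T)=(2-p)\,r^{-p-1}\,T,$$
where $T$ is any tensor constant along $l^a$. No $u$ derivative appears, because $l^a\partial_au=0$. The $\ell$ divergences, together with the sign $(-1)^\ell$, give $(\tau-2)_\ell\,r^{-\tau-\ell}$.

In the scalar equation, the source is thus $-a(\tau-2)_\ell\,\mathcal J\,r^{-s-2}$. By (2.10), it first enters the law for $\chi_{s+1}$.

In the tensor equation, two more divergences are needed. Define
$$F^{ab}=r^{-s}\mathcal J^{AB}e_A^ae_B^b,\qquad f^a=r^{-s}(D_B\mathcal J^{AB})e_A^a,$$
$$\Pi^{bcde}=l^bl^dF^{ce}-l^bl^eF^{cd}-l^cl^dF^{be}+l^cl^eF^{bd}.$$
The source is $-2a(\tau-2)_\ell\,\partial_c\partial_e\Pi^{bcde}$. The tensor $r\partial_al^b$ is the projector onto the sphere. Also, $r\partial_bF^{ab}=f^a$ and $rl^c\partial_cF^{ab}=-sF^{ab}$. Hence
$$r\,\partial_e\Pi^{bcde}=(s-1)(l^bF^{cd}-l^cF^{bd})+l^d(l^bf^c-l^cf^b),$$
$$r^2\partial_c\partial_e\Pi^{bcde}=s(s-1)F^{bd}+s(l^bf^d+l^df^b)+r^{-s}l^bl^dD_AD_B\mathcal J^{AB}.\tag{4.9}$$

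This tensor is traceless and orthogonal to $l^a$. Among the main equations it sources only $R^{\rm TF}_{AB}$, and by (2.10) it first enters the law for $H^{(s+1)}_{AB}$. Here $s=\tau+\ell\ge2$, so the factor $s(s-1)$ is nonzero. Comparing coefficients with (2.10) gives the second result.

**Result 2.** *Let $O$ be a nontrivial interaction with $n$ legs. In each sector of (4.3) that contains a nonzero primary, let $J$ be the one of smallest dimension, and let $s=\Delta_J-2$. For $n-1$ waves, adding $aO$ leaves the null memory of that sector unchanged below level $s$. At level $s$,*
$$\partial_u\,\delta_O\chi_{s+1}=-\frac{a\,(\tau-2)_\ell}{2s}\,\mathcal J+\partial_u(\text{regular}),\tag{4.10}$$
$$\partial_u\,\delta_OH^{(s+1)}_{AB}=2a\,(s-1)(\tau-2)_\ell\,\mathcal J_{AB}+\partial_u(\text{regular}),\tag{4.11}$$
*in the scalar and tensor sectors respectively. For $a\neq0$, the null memory at level $s$ does change. At least one sector contains a nonzero primary, and $s\le n+d-3$.*

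The correction is thus the integral $\int\mathcal J\,du$ of a primary along a generator of $\mathscr I^+$. In particular, the level does not depend on the choices made in (4.3).

### 4.4 Examples

Suppose $O$ is a product of $q$ scalars and $p$ undifferentiated Weyl tensors. Then $\ell=0$, and $J$ is $\partial O/\partial C$ or $\partial O/\partial\chi$. The tensor level is $q+3p-5$ when $p\ge1$, and the scalar level is $q+3p-3$ when $q\ge1$.

For $O=\chi^qC_{abcd}C^{abcd}$ with $q\geq1$, we have $J=2\chi^qC$ and $\mathcal J_{AB}=-\chi_1^q\ddot c_{AB}$. Equation (4.11) gives the flux $-2qa\,\chi_1^q\ddot c_{AB}$ for $H^{(q+2)}_{AB}$. This agrees with eq. (53) of ref. [12]. For $q=1$, the scalar sector is first changed at $\chi_5$, also as found there.

Cubic Weyl couplings first act at tensor level $4$. Their flux is proportional to $\Psi_2^0\Psi_4^0-(\Psi_3^0)^2$ and its conjugate, in terms of the leading Newman-Penrose coefficients. Quartic Weyl couplings first act at level $7$. In both cases, the level is higher than the bound $w-3$ of Result 1.

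The interaction $O=[(\nabla\chi)^2]^2$ tests the factor (4.5). Modulo divergences, its polynomial is $8\sum_{i=1}^3(p_0\cdot p_i)^2$, where $p_0$ is the momentum of the varied leg. So $\ell=2$, $\tau=3$ and $s=3$, with $\mathcal J=-8\chi_1\dot\chi_1^2$ up to a total $u$ derivative. Equation (4.10) gives the flux $\frac83a\chi_1\dot\chi_1^2$ for $\chi_4$.

This can be checked directly. Since $(\nabla\chi)^2=2\chi_1\dot\chi_1/r^3+\cdots$, the source is
$$4a\nabla^b\chi\nabla_b(\nabla\chi)^2=a\left[16\chi_1\dot\chi_1^2+8\partial_u(\chi_1^2\dot\chi_1)\right]r^{-5}+\cdots .$$
Equating it to $6\,\delta_O\dot\chi_4\,r^{-5}$ gives the same flux.

### 4.5 Determination of the Lagrangian

It remains to exclude cancellations between different interactions. A $k$-wave response is a polynomial in the couplings. Each $a_I$ multiplies terms with at least $n_I-1$ legs in the field equations. A monomial $\prod a_I$, with repeated factors allowed, can therefore occur only if
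$$\sum(n_I-2)\le k-1 .\tag{4.12}$$
Rescaling $u$ and $r$ shows that, at level $s$, its coefficient is homogeneous in the frequencies, of degree
$$k-s-1+\sum(d_I-2).\tag{4.13}$$
Polar parts of different degrees cannot cancel.

Consider two different normal forms. Among the couplings in which they differ, choose those with the smallest $n_I+d_I$. Among these, choose those with the smallest $n_I$, and call the resulting values $n$ and $d$.

Take $k=n-1$, and isolate the part of the response with $\sum(d_I-2)=d-2$. By (4.12), each of its monomials satisfies
$$\sum(n_I+d_I-4)\le n+d-4 .$$
Every term of this sum is nonnegative, by section 2.2.

A monomial that differs between the two theories contains a differing coupling $a_I$. The last inequality and our choice force $n_I+d_I=n+d$, and hence $n_I\ge n$. Since every interaction has at least three legs, (4.12) then forces the monomial to be $a_I$ alone, with $n_I=n$ and $d_I=d$.

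The difference of these homogeneous parts is therefore exactly the response to
$$O=\sum_{n_I=n,\ d_I=d}(a_I-a_I')\,O_I ,$$
which is nonzero in $\mathcal H_{n,d}$. By Result 2, it has a pole at a level not exceeding $n+d-3$. Together with the invariance shown in section 4.1, this proves the third result.

**Result 3.** *If two theories of the form (2.3) have the same null memory up to level $s$, for all radiative data, their normal forms agree in every coupling with $n_I+d_I\le s+3$. They have the same null memory at all levels if and only if they are related by a field redefinition, up to divergences and constant multiples of the Gauss-Bonnet and Pontryagin densities.*

The number $s+3$ is optimal in both Result 1 and Result 3. The interaction $\chi^{s+3}$ changes the memory at level $s$, while $\chi^{s+4}$ changes no law up to that level.

## 5 Conclusion

BD represents every scalar-tensor theory satisfying (2.2) as far as the free data, the BMS symmetry, and the displacement, spin and center-of-mass memory formulas are concerned. This universality ends in the higher balance laws. Each level involves finitely many couplings, and each nontrivial interaction appears at a finite level, through the flux (4.10) or (4.11). The only information about the Lagrangian (2.3) lost in the whole tower is the choice of field variables, divergences and topological terms.

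These results concern the relation between the radiation and the aspects. They apply to any actual solution with the assumed expansion, but we have not proved that the formal series are realized by actual solutions. The exact level in Result 2 refers to the smallest number of waves on which an interaction acts. For more waves, only the bound of Result 1 is asserted. Logarithmic expansions and massless matter at $\mathscr I^+$ are left for future work.

## A Primary operators near null infinity

### A.1 Falloff

By rotational symmetry, it suffices to work near the generator $\theta=0$. Let $v=1/r$, $x^+=t+z$ and
$$\Omega=\frac2{x^+}=\frac{2v}{1+\cos\theta+uv}.$$
The metric $\eta'=\Omega^2\eta$ is flat. Indeed, with $X=(x,y)/x^+$ and $U=(t^2-r^2)/x^+$, it equals $4[dU\,d(1/x^+)+dX^2]$. It is also smooth at $v=0$, since
$$\eta'=(\Omega/v)^2\left(-v^2du^2+2\,du\,dv+\gamma_{AB}dx^Adx^B\right).\tag{A.1}$$

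The free waves have $H^{(2)}_{AB}=0$ and obey the peeling property. So $\Omega^{-1}\chi$ and $\Omega^{-1}\Psi_{ABCD}$ are power series in $v$ that solve the massless equations of $\eta'$ [20]. Their coefficients have poles only at $\omega_i=0$. Let $J'$ be the polynomial $J$ evaluated on these fields in the metric $\eta'$. It is a power series in $v$ with regular coefficients.

Take the outgoing null tetrad $(l^a,n^a,m^a,\bar m^a)$ of $\eta$. The tetrad $(\Omega^{-2}l^a,n^a,\Omega^{-1}m^a,\Omega^{-1}\bar m^a)$ of $\eta'$ is smooth at $v=0$. Consider a component in which the number of contractions with $l^a$ exceeds the number with $n^a$ by $\mu$. Conformal covariance of a primary gives
$$J_{(\mu)}=\Omega^{\Delta_J+\mu}J'_{(\mu)} .\tag{A.2}$$
This is an identity between derivatives of solutions at a point, so it also holds for formal series.

The least value of $\mu$ is $-(j_1+j_2)$. The corresponding component is $O(r^{-\tau})$, and all others are $O(r^{-\tau-1})$. For the two Lorentz types in (4.3), this is eq. (4.7).

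### A.2 Nonvanishing at zero total frequency

Let $\iota$ be the spinor of $n^a$. Let $J_\ast(\lambda_i,\tilde\lambda_i)$ be the polynomial obtained by contracting every spinor index of $J$ with $\iota$ or $\bar\iota$. It is nonzero, because the components of a nonzero irreducible tensor are linearly independent. It is also annihilated by $\mathsf K$.

The total frequency is proportional to the component
$$P_\ast=\sum_{i=1}^k(\lambda_i\cdot\iota)(\tilde\lambda_i\cdot\bar\iota)$$
of $P$. This polynomial is irreducible for $k\ge2$. If $J_\ast$ vanished wherever $P_\ast=0$, we would have $J_\ast=P_\ast M$ for some polynomial $M$. With $\mathsf K_\ast$ the adjoint of $P_\ast$, this would give
$$\langle J_\ast,J_\ast\rangle=\langle\mathsf K_\ast J_\ast,M\rangle=0,$$
a contradiction. Hence $J_\ast\ne0$ for some helicities and generic null momenta with $\sum_i\omega_i=0$. Fix such momenta, with transverse parts $\mathbf k_i$ and with all proper partial sums of frequencies nonzero.

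To transfer this to $\mathscr I^+$, use normal coordinates $x^A$ at $\theta=0$, and put $x^A=\varepsilon\tilde x^A$ and $v=\varepsilon^2\tilde v$. By (A.1), as $\varepsilon\to0$,
$$\Omega/v\to1,\qquad \varepsilon^{-2}\eta'\to2\,du\,d\tilde v+d\tilde x^Ad\tilde x^A,$$
together with all derivatives. Near $\theta=0$, choose the radiative component of the $i$-th wave to be $e^{-i\omega_iu+i\mathbf k_i\cdot\tilde{\mathbf x}}$. This component is $\chi_1$, $\Psi_4^0$ or $\bar\Psi_4^0$, according to the helicity.

The massless equations determine all other components, and all $\tilde v$ derivatives, by a recursion that divides only by $\omega_i$ and by nonzero numbers. Its coefficients converge to those of the limiting metric. All derivatives of the rescaled fields at $\tilde x^A=\tilde v=0$ therefore converge to those of the chosen plane waves.

Consequently, a power of $\varepsilon$ times the leading coefficient in (4.7) converges to a nonzero multiple of $J_\ast$. For small $\varepsilon$, that coefficient is nonzero at $\omega=0$, as required.
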